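# Intermediate models of the Magidor iteration of Prikry forcings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou and Gitik asked whether their theorem on the quotients of Magidor–Radin forcing holds for a long Magidor iteration of Prikry forcings. We show that it fails, although all the measures involved are normal. If $\diamondsuit$ holds on the set $\Delta\subseteq\kappa$ along which one iterates, then the extension contains $2^\kappa$ Cohen subsets of $\kappa$ over an intermediate model with the same $V_\kappa$. Hence some intermediate model is not generated by a subset of $\kappa$, and some quotient is not $\kappa^+$-cc in the extension. We also prove that if $\Delta$ is nowhere stationary, then every intermediate model is generated by a subset of the Prikry sequences.

## 1. Introduction

Prikry forcing with a normal measure has very few subforcings. Gitik, Kanovei and Koepke [13] proved that each of its intermediate models is generated by a subsequence of the Prikry sequence. Benhamou and Gitik extended this to Magidor forcing in [4], [5], and to Magidor–Radin forcing with $o(\kappa)<\kappa^+$ in [6]. A main step in [6] is that every quotient of the forcing is $\kappa^+$-cc, even in the full extension.

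For other ultrafilters the picture is different. Prikry forcing with a non-normal ultrafilter can add a Cohen subset of $\kappa$ [4], generics for many distributive forcings [8], or $\kappa^+$ Cohen subsets [7]. For ultrafilters on $P_\kappa(\lambda)$ see [9], [11]. These results suggested that Prikry type forcings built from normal measures on cardinals always have few intermediate models (see the introduction to [10]).

This paper studies the Magidor iteration [18], which adds a Prikry sequence $C_\alpha$, for a normal measure, to each member $\alpha$ of a set $\Delta$ of measurable cardinals. Benhamou and Gitik asked whether their theorem on quotients holds when this iteration is long enough [6, Questions 5.17 and 7.6]. They also asked about the intermediate models of other Prikry type forcings [6, Question 7.5].

Let $\kappa=\sup\Delta$, let $G$ be $V$-generic for the iteration, and let $C=\bigcup_{\alpha\in\Delta}C_\alpha$. The main result is the following.

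**Theorem 1.1.** *Suppose that $\kappa$ is inaccessible, $\Delta\subseteq\kappa$ and $\diamondsuit(\Delta)$ holds. Then there is an intermediate model $M$ such that $V_\kappa^M=V_\kappa^{V[G]}$ and $V[G]$ contains an $M$-generic filter for $\mathrm{Add}(\kappa,2^\kappa)$.*

**Corollary 1.2.** *Under the same assumptions:*

1. *Some intermediate model is not generated over $V$ by any subset of $\kappa$.*
2. *$V[G]$ contains a subset of $\kappa^+$ which is fresh over an intermediate model. The quotient over that model is not $\kappa^+$-cc in $V[G]$.*
3. *There are $2^{2^\kappa}$ intermediate models.*

So the question on quotients has a negative answer.

**Example 1.3.** By the argument of Jensen and Kunen [16], $\diamondsuit(\Delta)$ holds whenever $\Delta$ belongs to a normal measure on $\kappa$. Thus Theorem 1.1 applies to the iteration over all measurables below $\kappa$ as soon as $o(\kappa)\geq2$. For supercompact $\kappa$, the extension is Magidor's model in which the least measurable cardinal is strongly compact.

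In the other direction, call $\Delta$ *nowhere stationary* if $\Delta\cap\theta$ is nonstationary in $\theta$ for every inaccessible $\theta$.

**Theorem 1.4.**

1. *If $\kappa$ is singular or $\Delta\cap\kappa$ is nonstationary, then every intermediate model is generated by a subset of $\kappa$, and every quotient is $\kappa^+$-cc in $V[G]$.*
2. *If $\Delta$ is nowhere stationary, then every intermediate model is $V[D]$ for some $D\subseteq C$.*

When enough diamonds hold, as in the fine structural inner models, the two theorems cover all cases.

**Corollary 1.5.** *Assume $\diamondsuit(S)$ for every stationary subset $S$ of an inaccessible cardinal. Then the following are equivalent:*

1. *$\Delta$ is nowhere stationary.*
2. *Every intermediate model is generated by a subset of $C$.*
3. *Every intermediate model is generated by a subset of $\{\langle\alpha,\nu\rangle\mid\nu\in C_\alpha\}$.*
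4. *$V[G]=V[C]$.*

*Moreover, all quotients are $\kappa^+$-cc in $V[G]$ if and only if $\kappa$ is singular or $\Delta\cap\kappa$ is nonstationary.*

The equivalence of (1) and (4) needs no diamond.

Theorem 1.1 is proved by a finite injury argument. Each $\alpha\in\Delta$ rewrites the part of a sequence which lies in $[\min C_\alpha,\alpha)$, according to what the diamond predicts at $\alpha$. By genericity, each place is rewritten only finitely often. By homogeneity, any dense set which is definable without $G$ is predicted at some $\alpha$, and it is dense that no later stage injures this $\alpha$.

Diamond was used to build generics over ultrapowers by Woodin (see [9]). Guessing initial segments of subsets of $\kappa$ was used to violate Galvin's property in [3]. Gitik and Kaplan [14] studied the sets which Prikry type iterations add freshly over $V$. The Cohen sets constructed here are fresh over an intermediate model instead.

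The sections are as follows:

- Section 2: The iteration and its basic properties.
- Section 3: The proofs of Theorem 1.1 and Corollary 1.2.
- Section 4: The quotient forcing, and Theorem 1.4(1).
- Sections 5 and 6: Theorem 1.4(2), first for short sequences and then for subsets of $\kappa$.
- Section 7: The proof of Corollary 1.5.
- Section 8: Open problems.

## 2. Preliminaries

We write $p\leq q$ when $q$ is stronger than $p$. Statement numbers of [6] refer to its arXiv version.

### 2.1. The Magidor iteration

Fix a nonempty set $\Delta$ of measurable cardinals. The cardinal $\kappa=\sup\Delta$ is a strong limit, and it may belong to $\Delta$. For $\alpha\in\Delta$, fix a normal measure $U_\alpha$ on $\alpha$ with $\Delta\cap\alpha\notin U_\alpha$, and let $j_\alpha$ be its ultrapower embedding.

**Definition 2.1.** The forcings $P_\eta$ and the names $\dot U^*_\alpha$ are defined by recursion. A condition in $P_\eta$ is a sequence $p=\langle\langle s^p_\alpha,\dot A^p_\alpha\rangle\mid\alpha\in\Delta\cap\eta\rangle$ such that:

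1. $s^p_\alpha$ is a finite subset of $\alpha$, empty for all but finitely many $\alpha$.
2. $\dot A^p_\alpha$ is a nice $P_\alpha$-name for a subset of $\alpha$, and $\Vdash_{P_\alpha}\dot A^p_\alpha\in\dot U^*_\alpha$.

Let $p\leq q$ if for every $\alpha$, $s^q_\alpha$ end-extends $s^p_\alpha$ and
$$q\restriction\alpha\Vdash(s^q_\alpha\setminus s^p_\alpha)\cup\dot A^q_\alpha\subseteq\dot A^p_\alpha.$$
The *stem* of $p$ is $\langle s^p_\alpha\rangle_\alpha$. Write $p\leq^*q$ if $p\leq q$ and the stems are equal.

If $G_\alpha\subseteq P_\alpha$ is generic, then $\dot X^{G_\alpha}\in U^*_\alpha$ if there are $p\in G_\alpha$ and $q\geq^*j_\alpha(p)$ such that $q\restriction\alpha=p$ and $q\Vdash\check\alpha\in j_\alpha(\dot X)$.

Let $P=P_{\kappa+1}$ and fix a $V$-generic $G\subseteq P$. We regard $P_\eta$ as a subset of $P$ by adding trivial coordinates. Put $G_\eta=G\cap P_\eta$ and $C_\alpha=\bigcup_{p\in G}s^p_\alpha$. A set of conditions is *$\leq^*$-dense* if every condition has a direct extension in it.

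The next fact is due to Magidor [18]; see also [12, Section 6].

**Fact 2.2.**

1. *$U^*_\alpha$ is a normal measure in $V[G_\alpha]$ extending $U_\alpha$, and $C_\alpha$ is a Prikry sequence for it. Over $V[G_\eta]$, the rest of $P$ is the Magidor iteration of the Prikry forcings for $U^*_\alpha$, $\alpha\geq\eta$.*
2. *For every statement, the conditions deciding it form a $\leq^*$-dense set.*

We use four routine observations.

**(a)** Conditions with the same stem are joined by intersecting their sets. This works for any family in which fewer than $\alpha$ sets occur at each coordinate $\alpha$.

**(b)** For an infinite cardinal $\lambda$, $P_{\lambda+1}$ has at most $\lambda$ stems. So it is $\lambda^+$-cc and has size at most $2^\lambda$. If $\theta$ is inaccessible and $\eta<\theta$, then $P_\eta\in V_\theta$.

**(c)** $p\in G$ if and only if for every $\alpha$, $s^p_\alpha$ is an initial segment of $C_\alpha$ and $C_\alpha\setminus s^p_\alpha\subseteq(\dot A^p_\alpha)^{G_\alpha}$. For the nontrivial direction, extend a given member of $G$ inside $G$, from the top coordinate down, until it forces the finitely many memberships needed for compatibility with $p$.

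**(d)** If $\langle\dot A_\alpha\rangle_{\alpha\in\Delta}\in V$ and $\Vdash_{P_\alpha}\dot A_\alpha\in\dot U^*_\alpha$, then only finitely many pairs $\langle\alpha,\nu\rangle$ satisfy $\nu\in C_\alpha\setminus\dot A_\alpha^{G_\alpha}$.

### 2.2. Basic properties

The following description of $U^*_\alpha$ goes back to Ben-Neria [1]; see also [17]. Let
$$K_\alpha=\{\nu\in\alpha\setminus\Delta\mid\min C_\beta>\nu\text{ for every }\beta\in\Delta\cap(\nu,\alpha)\}.$$

**Lemma 2.3.** *Let $\alpha\in\Delta$.*

1. *If $\langle p_\nu\mid\nu<\alpha\rangle$ are conditions in $P_\alpha$ with the same stem, then some $q\in P_\alpha$ with this stem forces $\{\nu\mid p_\nu\in\dot G_\alpha\}\in\dot U^*_\alpha$.*
2. *$U^*_\alpha$ is generated by $U_\alpha\cup\{K_\alpha\}$.*

*Proof.* We have $\alpha\notin j_\alpha(\Delta)$. Removing $\alpha+1$ from all the sets at coordinates above $\alpha$ therefore witnesses $K_\alpha\in U^*_\alpha$.

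Let $p'=j_\alpha(\langle p_\nu\rangle_{\nu<\alpha})(\alpha)\restriction\alpha\in P_\alpha$. There is $Y\in U_\alpha$, lying above all coordinates with a nonempty stem, such that $p_\nu\restriction\nu=p'\restriction\nu$ for $\nu\in Y$. Obtain $q\geq^*p'$ by intersecting the set at each $\beta$ with
$$\{\mu<\beta\mid\forall\nu<\mu\ (\mu\in\dot A^{p_\nu}_\beta)\}.$$
By (c), $q$ forces $p_\nu\in\dot G_\alpha$ for every $\nu\in Y\cap\dot K_\alpha$. This proves (1).

For (2), given $p$ and $\dot X$, choose $p_\nu\geq^*p$ deciding $\nu\in\dot X$, and shrink $Y$ so that the decision is constant. Then $q$ forces that $Y\cap\dot K_\alpha$ is contained in $\dot X$ or disjoint from it. $\blacksquare$

Homogeneity of such iterations is studied in [2]. We need the following form.

**Lemma 2.4.**

1. *If finitely many $C_\alpha$ are changed by finite sets, the resulting system comes from a generic $G'$. It gives the same models $V[G_\eta]$ and the same measures $U^*_\alpha$.*
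2. *Suppose $p\restriction\eta=q\restriction\eta$. Let $G'$ be obtained by replacing $C_\alpha$ with $s^q_\alpha\cup(C_\alpha\setminus s^p_\alpha)$ for $\alpha\geq\eta$. Then some $p'\geq^*p$ forces $q\in\dot G'$.*
3. *If $\dot b$ is a $P_\eta$-name and $p\Vdash\psi(\dot b)$, then $p\restriction\eta\Vdash\psi(\dot b)$. In particular, the trivial condition decides every statement with parameters in $V$.*

*Proof.* (1) It suffices to change one $C_\alpha$. The result is a Prikry sequence generating the same model $V[G_{\alpha+1}]$. For $\beta>\alpha$, the measure $U^*_\beta$ is generated by $U_\beta$ and $K_\beta\setminus(\alpha+1)$, and this set depends only on the $C_\gamma$ with $\alpha<\gamma<\beta$. So the rest of the iteration is the same forcing over $V[G_{\alpha+1}]$.

(2) For $\alpha\geq\eta$, intersect $\dot A^p_\alpha$ with a name for the part of $(\dot A^q_\alpha)^{G'_\alpha}$ above $s^q_\alpha$. By (1), this is a name for a member of $U^*_\alpha$. Now apply (c).

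(3) Otherwise some $q\geq p\restriction\eta$ forces $\neg\psi(\dot b)$. Strengthening $p$ below $\eta$, we may assume $p\restriction\eta=q\restriction\eta$. By (2), there are generics containing $p$ and $q$ which give the same model and the same value of $\dot b$, a contradiction. $\blacksquare$

**Lemma 2.5.** *Let $\lambda$ be an infinite cardinal and let $E_i$, $i<\lambda$, be $\leq^*$-dense. For every $p$ there are $q\geq^*p$ and sets $E'_i\subseteq E_i$ of size at most $|P_{\lambda+1}|$ such that $q$ forces that $\dot G$ meets every $E'_i$. Moreover, every subset of $\lambda$ in $V[G]$ belongs to $V[G_{\lambda+1}]$.*

*Proof.* For $r\in P_{\lambda+1}$, let $p_{i,r}\in E_i$ directly extend the condition obtained from $p$ by replacing $p\restriction(\lambda+1)$ with $r$. Let $E'_i=\{p_{i,r}\mid r\in P_{\lambda+1}\}$. Obtain $q$ by intersecting the set of $p$ at each $\alpha>\lambda$ with those of all the $p_{i,r}$. There are at most $2^\lambda<\alpha$ of them.

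If $q\in G$, then $p_{i,r}\in G$ exactly when $p_{i,r}\restriction(\lambda+1)\in G$. For each $i$, these restrictions are dense in $P_{\lambda+1}$. This proves the first statement. For the second, let $E_i$ consist of the conditions deciding $i\in\dot A$. $\blacksquare$

The next proof follows Magidor's proof of the Prikry property.

**Lemma 2.6.** *Let $\theta$ be inaccessible and let $\dot x$ be a $P_\theta$-name for an element of $V$. Call $r$ bounding if $r\Vdash\dot x\in\check Z$ for some $Z$ with $|Z|<\theta$. The bounding conditions are $\leq^*$-dense in $P_\theta$.*

*Proof.* By (a), it suffices to find a bounding condition with a given stem $t$. Let $\varphi_\beta$ say: there is a bounding $r$ such that $r\restriction\beta\in G_\beta$ and the stem of $r$ agrees with $t$ on $[\beta,\theta)$. Choose $q$ with stem $t$ such that for each $\alpha$, it is forced that $\langle t_\alpha,\dot A^q_\alpha\rangle$ decides $\varphi_{\alpha+1}$ in the $\alpha$-th Prikry forcing.

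Take a generic containing $q$. It contains a condition deciding $\dot x$, so some $\varphi_\beta$ holds. Let $\beta$ be least, with witness $r$. Suppose that the stem of $r$ is not $t$, and let $\alpha$ be the largest coordinate where they differ. Then $\beta=\alpha+1$. Choose $r_0\in G_\alpha$ such that $r_0{}^\frown q(\alpha)\Vdash\varphi_{\alpha+1}$.

For each $u\in P_{\alpha+1}$ choose, if possible, a bounding $r_u$ with $r_u\restriction(\alpha+1)=u$ and with stem $t$ above $\alpha$. Continue $r_0{}^\frown q(\alpha)$ above $\alpha$ with the stem $t$ and the intersections of the sets of all the $r_u$. The resulting condition forces that some $r_u$ is in the generic. So it is bounding, and it witnesses $\varphi_\alpha$. This contradicts the minimality of $\beta$. $\blacksquare$

**Corollary 2.7.**

1. *If $\theta\notin\Delta$ is inaccessible, then every subset of $V$ of size $<\theta$ in $V[G_\theta]$ is covered by a set in $V$ of size $<\theta$. Also $\theta$ remains inaccessible in $V[G]$.*
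2. *Regular cardinals outside $\Delta$ remain regular, all cardinals are preserved, and stationary subsets of successor cardinals remain stationary.*

*Proof.* (1) follows from Lemmas 2.5 and 2.6. If $\theta$ is regular and not inaccessible, then $\Delta\cap\theta$ is bounded in $\theta$, so $P_{\theta+1}$ is $\theta$-cc. Since all subsets of $\theta$ lie in $V[G_{\theta+1}]$, (2) follows. $\blacksquare$

### 2.3. Other preliminaries

An *intermediate model* is a transitive ZFC model $M$ with $V\subseteq M\subseteq V[G]$. Every such model is $V[G\cap\mathbb A]$ for a complete subalgebra $\mathbb A$ of $RO(P)$. If $\mathbb A$ is completely generated by $\{b_\xi\mid\xi<\kappa\}$, then $M=V[\{\xi\mid b_\xi\in G\}]$. See [15, 15.40–15.43].

For a set of ordinals $A$, the model $V[A]$ is the union of the models $L[a,A]$, where $a\in V$ is a set of ordinals. So each of its members is definable from $A$ and a parameter in $V$.

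Let $\pi(b)$ be the least element of $\mathbb A$ above $b$ in the Boolean order. Every nonzero element of $\mathbb A$ below $\pi(b)$ is compatible with $b$. The *quotient* is $\{p\in P\mid\pi(p)\in G\}$, and $V[G]$ is a generic extension of $M$ by it.

A set of ordinals $A\notin M$ is *fresh* over $M$ if $A\cap\xi\in M$ for every $\xi<\sup A$.

**Fact 2.8** ([6, Theorem 5.3]). *Let $M[T]$ be a generic extension of $M$ by $R$, and let $\theta$ be regular in $M[T]$. If $R$ is $\theta$-cc in $M[T]$, then no unbounded subset of $\theta$ in $M[T]$ is fresh over $M$.*

## 3. Cohen subsets over an intermediate model

In this section $\kappa$ is inaccessible, $\Delta\subseteq\kappa$ and $\diamondsuit(\Delta)$ holds. Fix sets $a_\alpha\subseteq V_\alpha$, $\alpha\in\Delta$, such that for every $a\subseteq V_\kappa$ the set $\{\alpha\in\Delta\mid a\cap V_\alpha=a_\alpha\}$ is stationary.

Let $I=({}^\kappa2)^V$. Let $Q$ consist of the partial functions from $I$ to $2$ of size $<\kappa$ in $V[G]$, ordered by inclusion.

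### 3.1. The generic function

For $\alpha\in\Delta$ and $\xi<\alpha$, define $X^\alpha_\xi:\alpha\to2$ in $V$ by
$$X^\alpha_\xi(\zeta)=1\iff\langle0,\xi,\zeta\rangle\in a_\alpha.$$
For $X\in I$, let $\iota_\alpha(X)$ be the least $\xi<\alpha$ with $X\restriction\alpha=X^\alpha_\xi$, if there is one. In $V[G]$, define $\varepsilon^\alpha:\alpha\to2$ by
$$\varepsilon^\alpha(\xi)=1\iff\langle1,\xi,r\rangle\in a_\alpha\text{ for some }r\in\bigcup_{\eta<\alpha}G_\eta.$$

Say that $\alpha$ *acts on* $X$ if $\iota_\alpha(X)$ is defined and $\min C_\alpha\leq\iota_\alpha(X)$. The function $\alpha\mapsto\iota_\alpha(X)$ is regressive and belongs to $V$. So by (d), only finitely many $\alpha$ act on $X$.

Define $c:I\to2$ by $c(X)=\varepsilon^\alpha(\iota_\alpha(X))$, where $\alpha$ is the largest cardinal acting on $X$. If there is none, let $c(X)=0$.

**Theorem 3.1.** *Let $\mathcal D\subseteq Q$ be dense, and definable in $V[G]$ from parameters in $V\cup V_\kappa^{V[G]}$. Then some member of $\mathcal D$ is contained in $c$.*

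*Proof.* We may assume that $\mathcal D$ is open. We may also assume that the parameters are in $V$. Indeed, if the definition uses some $z\in V_\gamma^{V[G]}$ with $\gamma<\kappa$, intersect all the dense open sets obtained by varying $z$ over $V_\gamma^{V[G]}$. The intersection is dense because $Q$ is $\kappa$-closed. By Lemma 2.4(3), the trivial condition forces that the definition gives a dense open set.

Let $Z\subseteq I$ have size $<\kappa$. Say that $r\in Q$ *works over* $Z$ if its domain is disjoint from $Z$ and $s\cup r\in\mathcal D$ for every $s:Z\to2$ in $V[G]$. Such an $r$ exists, since $Q$ is $\kappa$-closed and there are fewer than $\kappa$ functions $s$.

**Claim.** *In $V$ there are an injective sequence $\langle X_\xi\mid\xi<\kappa\rangle$ in $I$, a continuous increasing sequence $\langle\nu_i\mid i<\kappa\rangle$ with $\nu_0=0$, and $P_{\nu_{i+1}+1}$-names $\dot\varepsilon_i$ for functions from $[\nu_i,\nu_{i+1})$ to $2$, such that $P$ forces that each map $X_\xi\mapsto\dot\varepsilon_i(\xi)$ works over $\{X_\xi\mid\xi<\nu_i\}$.*

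*Proof of claim.* Suppose that $Z=\{X_\xi\mid\xi<\nu_i\}\in V$ has been defined. In $V[G]$ some $r$ works over $Z$. By Corollary 2.7(1), we can extend $r$ so that its domain is a nonempty set $Z'\in V$, still disjoint from $Z$.

The statement "some function on $Z'$ works over $Z$" has its parameters in $V$, so the trivial condition forces it. Hence such a set $Z'$ can be chosen in $V$. Enumerate it as $\{X_\xi\mid\nu_i\leq\xi<\nu_{i+1}\}$.

Let $\eta=\nu_{i+1}+1$. By Lemma 2.5, all functions on $[\nu_i,\nu_{i+1})$ with values in $2$ lie in $V[G_\eta]$. So densely many $p$ force that some particular $P_\eta$-name works. By Lemma 2.4(3), $p\restriction\eta$ already forces this. Mixing along a maximal antichain of $P_\eta$ gives $\dot\varepsilon_i$. $\blacksquare_{\text{Claim}}$

Let $a\subseteq V_\kappa$ consist of:

- the triples $\langle0,\xi,\zeta\rangle$ with $X_\xi(\zeta)=1$;
- the triples $\langle1,\xi,r\rangle$ with $\xi\in[\nu_i,\nu_{i+1})$, $r\in P_{\nu_{i+1}+1}$ and $r\Vdash\dot\varepsilon_i(\xi)=1$.

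Let $p\in P$. Choose $\alpha\in\Delta$, above all coordinates where $p$ has a nonempty stem, such that $a\cap V_\alpha=a_\alpha$, $\nu_\alpha=\alpha$, and the functions $X_\xi\restriction\alpha$, $\xi<\alpha$, are pairwise distinct. The last two requirements hold on a club. Then $\iota_\alpha(X_\xi)=\xi$ for every $\xi<\alpha$, and it is forced that $\dot\varepsilon^\alpha$ extends $\dot\varepsilon_i$ for every $i<\alpha$.

For $\beta\in\Delta$ above $\alpha$, the set of values $\iota_\beta(X_\xi)$, $\xi<\alpha$, is bounded in $\beta$. Obtain $q\geq^*p$ by shrinking the set at each such $\beta$ so that it lies above these values. Then $q$ forces that no $\beta>\alpha$ acts on any $X_\xi$ with $\xi<\alpha$.

Suppose that $q\in G$, and choose $i<\alpha$ with $\min C_\alpha\leq\nu_i$. For every $\xi\in[\nu_i,\nu_{i+1})$, the largest cardinal acting on $X_\xi$ is $\alpha$. So $c(X_\xi)=\varepsilon_i(\xi)$. By the claim,
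$$c\restriction\{X_\xi\mid\xi<\nu_{i+1}\}\in\mathcal D.$$
Since $p$ was arbitrary, the theorem follows by density. $\blacksquare$

*Proof of Theorem 1.1.* In $V$, split $I$ into $I_0$ of size $\kappa$ and $I_1$ of size $2^\kappa$. Write $Q=Q_0\times Q_1$ and $c=c_0\cup c_1$ accordingly. Identify $I_0$ with $\kappa$, and let $M=V[c_0]$.

For large $\gamma$, let $N_\gamma=L(V^V_\gamma\cup V_\kappa^{V[G]})$. By Corollary 2.7(1), each condition in $Q$ is determined by a sequence from $V$ of length $<\kappa$ and a member of $V_\kappa^{V[G]}$. Hence $Q\in N_\gamma$. Every member of $N_\gamma$ is definable from parameters in $V\cup V_\kappa^{V[G]}$. So by Theorem 3.1, $c$ is $Q$-generic over $N_\gamma$.

By genericity, every bounded subset of $\kappa$ in $V[G]$ occurs as a translated segment of $c_0$. Thus $V_\kappa^M=V_\kappa^{V[G]}$. It follows that $Q_1$ is the forcing $\mathrm{Add}(\kappa,2^\kappa)$ of $M$. Here $2^\kappa$ is the same in $V$, $M$ and $V[G]$, by (b).

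The product lemma holds in ZF, so $c_1$ is $Q_1$-generic over $N_\gamma[c_0]$. Every member of $M$ belongs to $N_\gamma[c_0]$ for large enough $\gamma$. Hence $c_1$ is $M$-generic. $\blacksquare$

### 3.2. Consequences

*Proof of Corollary 1.2.* (1) By the $\kappa^+$-cc, every subset of $\kappa$ in $M[c_1]$ belongs to $M[c_1\restriction Z]$ for some $Z\in M$ of size $\kappa$. This is a proper submodel of $M[c_1]$. So no subset of $\kappa$ generates $M[c_1]$ over $V$.

(2) In $M$, let $R$ consist of the pairs $\langle u,e\rangle$ of partial functions on $\kappa^+$ of size $<\kappa$ such that $u(\xi)\in2$ and $e(\xi)\in[\xi]^{<\kappa}$. Order $R$ by coordinatewise inclusion. Each coordinate has at most $\kappa$ possible values, and one can choose among them by the least element of a Cohen subset of $\kappa$. So $M[c_1]$ contains an $M$-generic for $R$.

Let $H\subseteq\kappa^+$ and $\langle e_\xi\mid\xi<\kappa^+\rangle$ be the generic objects. Put
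$$H_\xi=(H\cap\xi)\mathbin\triangle e_\xi,\qquad M'=M[\langle H_\xi\mid\xi<\kappa^+\rangle].$$
Each $e_\xi$ is in $M$, so $H\cap\xi\in M'$ for every $\xi<\kappa^+$.

Suppose that $H\in M'$. Then some condition $r$ forces that $H$ is defined, by a particular formula, from $\langle H_\xi\rangle_\xi$ and a parameter in $M$. Take $\zeta<\kappa^+$ above the domains of $r$. Consider the automorphism of $R$ which flips $u(\zeta)$ and replaces $e(\xi)$ by $e(\xi)\mathbin\triangle\{\zeta\}$ for every $\xi>\zeta$. It fixes $r$ and preserves every $H_\xi$, but it changes $H$. This is a contradiction.

Thus $H$ is fresh over $M'$. By Fact 2.8, the quotient over $M'$ is not $\kappa^+$-cc in $V[G]$.

(3) In $V$, partition $I_1$ into $2^\kappa$ blocks of size $\kappa$. Different unions $Z\in V$ of blocks give different models $M[c_1\restriction Z]$. There cannot be more than $2^{2^\kappa}$ intermediate models, since $|RO(P)|\leq2^\kappa$. $\blacksquare$

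## 4. The quotient forcing

The next proposition isolates a form of Galvin's property. The proof of (2) is essentially that of [6, Theorem 5.14]. Part (1) shows that the same property also bounds the number of generators.

**Proposition 4.1.** *Suppose that for every sequence $\langle p_i,q_i\mid i<\kappa^+\rangle$ from some fixed dense subset of $P$, there are $i^*<\kappa^+$ and $Y\subseteq i^*$ such that:*

- *the conditions $p_i$, $i\in Y\cup\{i^*\}$, have a common extension $p^*$;*
- *every extension of $q_{i^*}$ is compatible with some $q_i$, $i\in Y$.*

*Then:*

1. *Every complete subalgebra $\mathbb A$ of $RO(P)$ is completely generated by at most $\kappa$ elements.*
2. *Every quotient is $\kappa^+$-cc in $V[G]$.*

*Proof.* We say that $p$ forces $b$ when $p\Vdash b\in\dot G$. All $p_i,q_i$ below are chosen from the dense set.

(1) Otherwise choose $b_i\in\mathbb A\setminus\mathbb A_i$ for $i<\kappa^+$, where $\mathbb A_i$ is completely generated by $\{b_k\mid k<i\}$. Let $\pi_i$ be the projection to $\mathbb A_i$. Since $\pi_i(b_i)\neq b_i$, some $q_i$ forces $\pi_i(b_i)\wedge\neg b_i$. Then $\pi_i(q_i)$ is below $\pi_i(b_i)$, so some $p_i$ forces $b_i\wedge\pi_i(q_i)$.

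Take $i^*$, $Y$ and $p^*$ as in the assumption, and let $d=\bigvee_{i\in Y}\neg b_i\in\mathbb A_{i^*}$. The condition $q_{i^*}$ forces $d$. Hence $\pi_{i^*}(q_{i^*})$ is below $d$, and $p_{i^*}$ forces $d$. But $p^*$ extends $p_{i^*}$ and forces every $b_i$ with $i\in Y$, a contradiction.

(2) Suppose that $r$ forces $\langle\dot x_i\mid i<\kappa^+\rangle$ to be an antichain in the quotient. Choose $q_i\geq r$ deciding $\dot x_i=x_i$. Then $q_i$ forces $\pi(x_i)$, so some $p_i\geq x_i$ forces $\pi(q_i)$.

Take $i^*$, $Y$ and $p^*$. Since $p^*$ forces $\pi(q_{i^*})$, some extension of $q_{i^*}$ forces $\pi(p^*)$. We may assume that it also extends some $q_i$ with $i\in Y$. It then forces that $p^*$ is a common extension of $\dot x_i$ and $\dot x_{i^*}$ in the quotient, a contradiction. $\blacksquare$

*Proof of Theorem 1.4(1).* Fix a club $F\subseteq\kappa$ disjoint from $\Delta$. For singular $\kappa$, take a club of order type $\mathrm{cf}(\kappa)$ above $\mathrm{cf}(\kappa)$ whose isolated points are successor ordinals. For every $\alpha\in\Delta\cap\kappa$, the set $F\cap\alpha$ is bounded in $\alpha$.

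If $\kappa\in\Delta$, then by (d) we have $\min C_\alpha>\sup(F\cap\alpha)$ for all but finitely many $\alpha<\kappa$. So $K_\kappa$ contains a final segment of $F$, and by Lemma 2.3, $U_\kappa$ generates $U^*_\kappa$. Hence the conditions $p$ whose set at $\kappa$ is some $B^p\in U_\kappa$ are dense, and we work with these. If $\kappa\notin\Delta$, ignore the sets $B^p$ below.

Let $\langle p_i,q_i\mid i<\kappa^+\rangle$ be given. For $\eta\in F$, the *$\eta$-type* of $i$ consists of the stems of $p_i$ and $q_i$, their restrictions to $\eta$, and the intersections of $B^{p_i}$ and $B^{q_i}$ with $\eta+1$. There are at most $\kappa$ types altogether. So there is $i^*$ such that for every $\eta\in F$, some $i_\eta<i^*$ has the same $\eta$-type as $i^*$. Let $Y=\{i_\eta\mid\eta\in F\}$.

At a coordinate $\alpha<\kappa$, the condition $p_{i_\eta}$ can differ from $p_{i^*}$ only if $\eta\in F\cap\alpha$. So we can intersect all the sets at $\alpha$. At $\kappa$, the intersection of all the $B^{p_{i_\eta}}$ contains the intersection of $B^{p_{i^*}}$ with their diagonal intersection. This gives $p^*$.

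Let $r\geq q_{i^*}$. Take $\eta\in F$ above $s^r_\kappa$ and above every $\alpha<\kappa$ with $s^r_\alpha\neq\emptyset$. Intersecting the sets at the coordinates above $\eta$ gives a common extension of $r$ and $q_{i_\eta}$. Now apply Proposition 4.1. $\blacksquare$

## 5. The proof for short sequences

In this section and the next, $\Delta$ is nowhere stationary.

**Lemma 5.1.** *There are pairwise disjoint sets $B_\alpha\in U_\alpha$, $\alpha\in\Delta$.*

*Proof.* We prove this for $\Delta\cap(\theta+1)$ by induction on $\theta$. If $\mu=\sup(\Delta\cap\theta)<\theta$, take the family for $\mu$, and add $B_\theta=\theta\setminus\mu$ if $\theta\in\Delta$.

Otherwise take a club $F\subseteq\theta$ disjoint from $\Delta$, with $0\in F$. For consecutive $\eta<\eta'$ in $F$, take the family for $\eta'$, keep the sets with index in $(\eta,\eta')$, and remove $\eta+1$ from them. If $\theta\in\Delta$, let $B_\theta=F$. $\blacksquare$

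The letter $h$ will denote partial functions from $\kappa^{<\omega}$ to $\kappa$ which belong to $V$. Say that $h$ *generates* $\xi$ if $\xi=h(a)$ for some finite sequence $a$ of ordinals below $\xi$. The next lemma is modelled on the covering lemma for sequences of measures [19].

**Lemma 5.2.** *Let $\dot x$ be a name for an ordinal below $\kappa$. Let $E(\dot x)$ be the set of conditions which force, for some $h$, that $\dot x\in\dot C$ or $h$ generates $\dot x$. Then $E(\dot x)$ is $\leq^*$-dense.*

*Proof.* Call a stem *good* if it is the stem of a member of $E(\dot x)$. It suffices to show that all stems are good. Let $t+\langle\alpha,\nu\rangle$ be the stem obtained by adding $\nu$ on top of $t_\alpha$.

**Claim.** *If $t+\langle\alpha,\nu\rangle$ is good for all $\nu$ in some $Y\in U_\alpha$, then $t$ is good.*

*Proof of claim.* Let $q_\nu,h_\nu$ be witnesses. By the Prikry property, and shrinking $Y$, we may assume that all the $q_\nu$ force the same one of $\dot x<\nu$, $\dot x=\nu$ and $\dot x>\nu$.

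Define $q$ with stem $t$ as follows. Below $\alpha$, Lemma 2.3(1) gives a condition forcing
$$\{\nu\in Y\mid q_\nu\restriction\alpha\in\dot G_\alpha\}\in\dot U^*_\alpha.$$
At $\alpha$, intersect this set with the diagonal intersection of the sets $\dot A^{q_\nu}_\alpha$. Above $\alpha$, intersect the sets of all the $q_\nu$. By (c), if $q\in G$ and $\nu$ is the first point of $C_\alpha$ after $t_\alpha$, then $q_\nu\in G$.

If the $q_\nu$ force $\dot x=\nu$, then $q\Vdash\dot x\in\dot C$. If they force $\dot x>\nu$, use $h(\langle\nu\rangle^\frown a)=h_\nu(a)$. If they force $\dot x<\nu$, then by normality there is a single $h$ such that
$$h\cap(\nu^{<\omega}\times\nu)=h_\nu\cap(\nu^{<\omega}\times\nu)$$
for $U_\alpha$-almost all $\nu$. Shrink $Y$ to these $\nu$ and use this $h$. $\blacksquare_{\text{Claim}}$

Suppose that $t$ is not good. Take $B_\alpha$ as in Lemma 5.1, with $B_\alpha$ above $t_\alpha$. By disjointness, each finite $u\subseteq\bigcup_\alpha B_\alpha$ determines a stem $t+u$.

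Let $B'_\alpha$ be the set of $\nu\in B_\alpha$ such that for every such $u\subseteq\nu$, if $t+u$ is not good, then neither is $t+(u\cup\{\nu\})$. By the claim and normality, $B'_\alpha\in U_\alpha$. By induction on $|u|$, no stem $t+u$ with $u\subseteq\bigcup_\alpha B'_\alpha$ is good.

However, the condition with stem $t$ and sets $B'_\alpha$ has an extension deciding $\dot x$. Its stem is of this form, and a constant $h$ shows that it is good. This is a contradiction. $\blacksquare$

**Corollary 5.3.** *Let $\lambda<\kappa$ be an infinite cardinal and let $\rho=2^\lambda$. Given $p$ and $\lambda$ names for ordinals below $\kappa$, there are $q\geq^*p$ and $h$ such that $q$ forces each of these ordinals to be below $\rho$, in $\dot C$, or generated by $h$. If $\lambda=\omega$, then $\rho$ can be replaced by $\omega$.*

*Proof.* Apply Lemma 2.5 to the sets $E(\dot x)$. List the functions attached to the resulting conditions as $\langle h_\gamma\mid\gamma<\rho\rangle$, and let $h(\langle\gamma\rangle^\frown a)=h_\gamma(a)$. If $\lambda=\omega$, then $P_{\lambda+1}$ is trivial and the list is countable. $\blacksquare$

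Call $D\subseteq\kappa$ *free* if every $h$ generates only finitely many members of $D$. This notion does not refer to $G$, and it plays the role of the Mathias sets of [6].

**Lemma 5.4.** *A set $D\subseteq\kappa$ in $V[G]$ is free if and only if $D\setminus C$ is finite.*

*Proof.* For every $h$ and $\alpha\in\Delta$, the ordinals below $\alpha$ which $h$ does not generate contain a club. So $C$ is free by (d).

Conversely, suppose that $D$ is free. Then $D\cap\omega$ is finite. If $D\setminus C$ were infinite, Corollary 5.3 with $\lambda=\omega$ would give a single $h$ generating infinitely many of its members. $\blacksquare$

**Lemma 5.5.** *Let $x\in V[G]$ be a sequence of ordinals below $\kappa$ whose length is an infinite cardinal $\lambda<\kappa$, and let $\rho=2^\lambda$. There are $D\subseteq C\setminus\rho$ and $z\subseteq\rho$ such that $V[x]=V[D,z]$.*

*Proof.* Fix a well-ordering of $\kappa^{<\omega}$ in $V$. A sequence $\langle h_n\mid n<\omega\rangle\in V$ determines the following sets in $V[x]$. Let $X_0$ be the range of $x$. Given $X_n$, let $D_n$ consist of the members of $X_n\setminus\rho$ which $h_n$ does not generate. For each other $\xi\in X_n\setminus\rho$, let $a_n(\xi)$ be the least witness that $h_n$ generates $\xi$. Let $X_{n+1}$ be the set of all entries of these witnesses. Each $X_n$ has size at most $\lambda$.

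The name $\dot X_n$ depends only on $h_0,\dots,h_{n-1}$. So above any condition, Corollary 5.3 lets us choose in $V$ functions $h_n$ and a $\leq^*$-increasing sequence of conditions $p_n$ such that $p_n\Vdash\dot D_n\subseteq\dot C$. The $p_n$ have a common extension. By density, we may assume that it is in $G$. Let $D=\bigcup_nD_n\in V[x]$.

The entries of $a_n(\xi)$ are smaller than $\xi$. So the construction expresses each $x(i)$ as a finite term in the functions $h_n$, ordinals below $\rho$ and members of $D$. Replace each member of $D$ by its index in the increasing enumeration of $D$, which is below $\lambda^+\leq\rho$. The resulting sequence of terms is coded by some $z\subseteq\rho$ in $V[x]$, and $x\in V[D,z]$. $\blacksquare$

## 6. The proof for subsets of $\kappa$

We first show that a large subset of $C$ can carry any further information.

**Lemma 6.1.** *Let $A,D\subseteq\kappa$ be in $V[G]$, with $\mathrm{otp}(D)=\kappa$. There is $D'\subseteq D$ in $V[A,D]$ such that $A\in V[D']$.*

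*Proof.* In $V$, for each $\delta<\kappa$ whose cofinality is a successor cardinal, fix disjoint stationary sets $S^0_\delta,S^1_\delta\subseteq\delta$ of ordinals of cofinality $\omega$. By Corollary 2.7(2), they remain stationary.

For an infinite cardinal $\mu<\kappa$, let $D_\mu$ consist of the members of $D$ with index in $[\mu,\mu^+)$, and let $\delta=\sup D_\mu$. Then $\delta$ has cofinality $\mu^+$ in $V[G]$. The same holds in $V$, since cofinalities change only to $\omega$.

In $V[A,D]$, choose consecutive $\omega$-sequences $e_i\subseteq D_\mu$, $i<\mu^+$, such that $\sup e_i\in S^1_\delta$ if $i\in A$, and $\sup e_i\in S^0_\delta$ otherwise. Their union $D'_\mu$ has order type $\mu^+$ and is cofinal in $\delta$.

Let $D'$ consist of the first $\omega$ members of $D$ and all the sets $D'_\mu$. Then $D'_\mu$ is the set of members of $D'$ with index in $[\mu,\mu^+)$. So from $D'$ one reads $\delta$, the sequences $e_i$ and $A\cap\mu^+$, uniformly in $\mu$. $\blacksquare$

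We prove Theorem 1.4(2) by induction on the order type of $\Delta$. Let $M$ be an intermediate model. By Theorem 1.4(1), $M=V[A]$ for some $A\subseteq\kappa$. Since $M$ is a generic extension of $V$, we may use $V$ as a predicate in $M$. We record three consequences of what has been proved so far.

**(i)** If $z\subseteq\xi<\kappa$, then $V[z]=V[D]$ for some $D\subseteq C\cap\xi$. This is the inductive hypothesis, since $z\in V[G_{\xi+1}]$.

**(ii)** If $x$ is a sequence of fewer than $\kappa$ ordinals below $\kappa$, then $V[x]=V[D]$ for some $D\subseteq C$. To see this, apply (i) to the set $z$ of Lemma 5.5, and take the union of the two subsets of $C$. One lies below $\rho$ and the other does not meet $\rho$.

**(iii)** If $M$ contains a subset of $C$ of order type $\kappa$, then $M=V[D']$ for some $D'\subseteq C$, by Lemma 6.1.

### 6.1. The case where $\kappa$ is singular in $M$

Let $\langle\xi_i\mid i<\lambda\rangle\in M$ be cofinal in $\kappa$, with $\lambda=\mathrm{cf}^M(\kappa)$. By (i), we can choose in $M$ free sets $D_i\subseteq\xi_i$ such that $V[D_i]=V[A\cap\xi_i]$.

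Suppose first that $\sup_i|D_i|<\kappa$. Then $\langle D_i\mid i<\lambda\rangle$ is coded by a sequence $x\in M$ of fewer than $\kappa$ ordinals below $\kappa$. In $V[x]$, enumerate the bounded subsets of $\kappa$ in order type $\kappa$. Let $y(i)$ be the index of $A\cap\xi_i$. Then $M=V[x,y]$, and (ii) applies.

Now suppose that $\sup_i|D_i|=\kappa$. By Lemma 5.4, $\bigcup_iD_i\setminus C$ has size at most $\lambda$. By Corollary 5.3, some $h$ generates all its members outside $\rho=2^\lambda$. Let $D$ be the set of members of $\bigcup_iD_i\setminus\rho$ which $h$ does not generate.

Then $D\in M$ and $D\subseteq C$. Since $D_i$ is free, $D$ contains all but finitely many members of each $D_i\setminus\rho$. So $|D|=\kappa$, and (iii) applies.

### 6.2. The case where $\kappa$ is regular in $M$

Now $\kappa$ is inaccessible in $V$. Fix in $V$ a club $F\subseteq\kappa$ of infinite ordinals which is disjoint from $\Delta$. If $\kappa\notin\Delta$, put $C_\kappa=\emptyset$ and ignore the coordinate $\kappa$. We need a diagonal form of Lemma 2.5.

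**Lemma 6.2.** *Let $\langle E_{\eta,i}\mid\eta\in F,\ i<\eta\rangle\in V$ be $\leq^*$-dense sets. In $V$ there are sets $E'_{\eta,i}\subseteq E_{\eta,i}$ of size at most $2^{|\eta|}$ with the following property. For every sufficiently large $\eta\in F$ there is $u_\eta\in G$ such that:*

1. *$u_\eta$ is trivial below $\eta$, and its only stem is $C_\kappa\cap(\eta+1)$ at the coordinate $\kappa$.*
2. *For each $i<\eta$, there are densely many $r\in P_\eta$ such that $r^\frown u_\eta$ extends a member of $E'_{\eta,i}$.*

*Proof.* For $r\in P_\eta$ and finite $s\subseteq\eta+1$, choose $p_{\eta,i,r,s}\in E_{\eta,i}$ directly extending the condition obtained from $r$ by putting the stem $s$ at $\kappa$. These conditions form $E'_{\eta,i}$. Let $u_{\eta,s}$ be trivial below $\eta$, with stem $s$ at $\kappa$, and let its set at each $\alpha>\eta$ be the intersection of those of the $p_{\eta,i,r,s}$ over all $i$ and $r$. Then $u_{\eta,s}$ satisfies (2).

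For $\alpha<\kappa$, let $\dot A_\alpha$ be the intersection of the sets of the $u_{\eta,s}$ at $\alpha$, over all $\eta\in F\cap\alpha$ and all $s$. There are fewer than $\alpha$ of them. Let $\dot A_\kappa$ be the corresponding diagonal intersection over $\eta$. By (d) and (c), $u_{\eta,s}\in G$ whenever $\eta$ is large enough and $s=C_\kappa\cap(\eta+1)$. $\blacksquare$

**Case 1: There is $\xi<\kappa$ such that $A\cap\eta\in V[G_\xi]$ for every $\eta<\kappa$.** We show that $A\in V[G_\xi]$, so that the inductive hypothesis applies to $M$.

For a stem $t$ on the coordinates $\geq\xi$ and for $\zeta<\kappa$, let $b_{t,\zeta}\subseteq P_\xi$ be the set of all $q\restriction\xi$ such that $q\Vdash\zeta\in\dot A$ and $q$ has stem $t$ on these coordinates. Let $T_\eta$ be the set of such stems whose points are below $\eta$ and whose nonempty coordinates are in $\eta\cup\{\kappa\}$.

**Claim.** *For every sufficiently large $\eta\in F\setminus C_\kappa$ there is $t\in T_\eta$ such that for all $\zeta<\eta$,*
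$$\zeta\in A\iff G_\xi\cap b_{t,\zeta}\neq\emptyset.\tag{$*$}$$

*Proof of claim.* Apply Lemma 6.2 to the sets of conditions deciding $i\in\dot A$. For large $\eta$, the condition $u_\eta$ forces $\dot A\cap\eta=\tau$ for some $P_\eta$-name $\tau$. By the case assumption, some $r\in G_\eta$ forces $\tau=\sigma$ for a $P_\xi$-name $\sigma$. Let $t$ be the stem of $r^\frown u_\eta$ on the coordinates $\geq\xi$.

For each $\zeta<\eta$, extending $r\restriction\xi$ inside $G_\xi$ gives a condition in $G$ with upper stem $t$ which decides $\zeta\in\dot A$. Any two conditions with upper stem $t$ and lower parts in $G_\xi$ are compatible. This proves $(*)$. $\blacksquare_{\text{Claim}}$

In $M$, consider for each $t$ the pairs $\langle b_{t,\zeta},\chi_A(\zeta)\rangle$, $\zeta<\kappa$, where $\chi_A$ is the characteristic function of $A$. There are fewer than $\kappa$ such pairs, and $\kappa$ is regular in $M$. So all of them occur for $\zeta$ below some $f(t)<\kappa$.

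The ordinals $\eta\in F$ such that $f(t)\leq\eta$ for all $t\in T_\eta$ form a club in $M$. Choose a large such $\eta$ outside the countable set $C_\kappa$, and take $t\in T_\eta$ from the claim. Then $(*)$ holds for all $\zeta<\kappa$. Hence $A\in V[G_\xi]$.

**Case 2: There is no such $\xi$.** For every $\xi<\kappa$, some $A\cap\eta$ is not in $V[G_{\xi+1}]$. By (i) it is equivalent to a subset of $C$, which must have infinitely many points above $\xi$. So we can choose in $M$, for each $\eta\in F$, a free set $x_\eta$ of order type $\omega$ above $2^{|\eta|}$.

Fix names $\dot x_{\eta,n}$ for the members of these sets. Apply Lemma 6.2 with $E_{\eta,n}=E(\dot x_{\eta,n})$ for $n<\omega$, and $E_{\eta,i}=P$ for $i\geq\omega$. List the functions attached to the members of $\bigcup_nE'_{\eta,n}$ as $\langle h_{\eta,\gamma}\mid\gamma<2^{|\eta|}\rangle$, and let
$$h(\langle\eta,\gamma\rangle^\frown a)=h_{\eta,\gamma}(a).$$
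There is $\eta_0<\kappa$ such that $h$ generates every member of $x_\eta\setminus C$ for every $\eta\in F\setminus\eta_0$.

Let $D$ be the set of members of $\bigcup_{\eta\in F\setminus\eta_0}x_\eta$ which $h$ does not generate. Then $D\in M$ and $D\subseteq C$. Each $x_\eta$ is free, so $D$ is unbounded in $\kappa$. Since $\kappa$ is regular in $M$, $D$ has order type $\kappa$, and (iii) applies. $\blacksquare_{\text{Theorem 1.4}}$

## 7. The dividing line

We return to an arbitrary $\Delta$.

**Proposition 7.1.** *$V[G]=V[C]$ if and only if $\Delta$ is nowhere stationary.*

*Proof.* If $\Delta$ is nowhere stationary, take $B_\alpha$ as in Lemma 5.1. By (d), the sequence $\langle C\cap B_\alpha\rangle_\alpha$ differs from $\langle C_\alpha\rangle_\alpha$ in finitely many points. So $G\in V[C]$.

Suppose that $\Delta\cap\theta$ is stationary in an inaccessible $\theta$. Assume that $p$ forces $\langle\dot C_\alpha\rangle_\alpha$ to be defined, by a particular formula, from $\dot C$ and a parameter in $V$.

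For $\alpha\in\Delta\cap\theta$ with $s^p_\alpha=\emptyset$, there are $\nu_\alpha<\alpha$ and $p_\alpha\geq^*p\restriction\alpha$ such that $p_\alpha\Vdash\nu_\alpha\in\dot A^p_\alpha$. Otherwise the Prikry property and Lemma 2.3(1) would give a condition forcing $\dot A^p_\alpha\notin\dot U^*_\alpha$. By Fodor's lemma, there are $\alpha<\beta$ with $\nu_\alpha=\nu_\beta=\nu$.

Join $p$, $p_\alpha$ and $p_\beta$ by intersecting their sets. Let $q^\alpha$ and $q^\beta$ be the results of then putting the stem $\{\nu\}$ at $\alpha$ and at $\beta$, respectively. Both extend $p$. By Lemma 2.4(2), there are generics containing $q^\alpha$ and $q^\beta$ which differ only by moving $\nu$ from $C_\alpha$ to $C_\beta$. They give the same model and the same set $C$, but different systems of Prikry sequences. This contradicts the choice of $p$. $\blacksquare$

*Proof of Corollary 1.5.* Items (1) and (4) are equivalent by Proposition 7.1. If (1) holds, then (2) holds by Theorem 1.4. So does (3), since the sets $B_\alpha$ tell us, with finitely many exceptions, to which $C_\alpha$ a point of $C$ belongs.

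Suppose that $\Delta\cap\theta$ is stationary in an inaccessible $\theta$. By Corollary 1.2, some intermediate model $M^*\subseteq V[G_\theta]$ is not generated by a subset of $\theta$. Every countable subset of $V$ in $M^*$ is covered by a set in $V$ of size at most $\theta$. By (d), such a set contains only finitely many points of $C\setminus\theta$, and only finitely many pairs $\langle\alpha,\nu\rangle$ with $\alpha>\theta$ and $\nu\in C_\alpha$.

Hence every set as in (2) or (3) which belongs to $M^*$ is equivalent to a subset of $\theta$. So (2) and (3) fail.

The last statement follows from Theorem 1.4(1), Corollary 1.2(2) and Fact 2.8. If $\kappa\in\Delta$, note that the fresh subset of $\kappa^+$ found in $V[G_\kappa]$ also belongs to $V[G]$. $\blacksquare$

**Corollary 7.2.** *The following are equiconsistent:*

1. *Some Magidor iteration of Prikry forcings has an intermediate model which is not generated by a subset of $C$.*
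2. *There is an inaccessible cardinal in which the measurable cardinals are stationary.*

*Proof.* (1) implies (2) by Theorem 1.4(2). Conversely, let $\kappa$ be as in (2) and add a Cohen subset of $\kappa$. This preserves the inaccessibility of $\kappa$ and the measurable cardinals below it, and it forces $\diamondsuit$ on the set of these cardinals. Now apply Corollary 1.2(1). $\blacksquare$

## 8. Open problems

The results above leave open the case in which $\Delta$ is stationary but carries no diamond. Proposition 7.1 shows that stationarity alone already has an effect.

**Question 8.1.** Is it consistent that $\Delta$ is stationary in $\kappa$ and every intermediate model is generated by a subset of $C$? Is it consistent that $\Delta$ is stationary in $\kappa$ and every quotient is $\kappa^+$-cc in $V[G]$?

Theorem 1.4 provides generators, but it does not describe the subforcings themselves.

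**Question 8.2.** Classify the subforcings of $P$ when $\Delta$ is nowhere stationary. Is every intermediate model then determined by its countable sets of ordinals?

**Question 8.3.** Which other forcings of the model $M$ of Theorem 1.1 have $M$-generic filters in $V[G]$?
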